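# Coherent wavefronts in granular packings with force chains: exact broadening and decay

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the long-distance form of an acoustic pulse that crosses a two-dimensional Hertz–Mindlin packing along random force chains. The packing is a square array of frictional, rotating balls in which each column carries its own random load. The disorder need not be weak. We prove that the transmitted wavefront is self-averaging and travels at the speed given by macroscopic elasticity, while its width, amplitude and shape are set by the force chains. For independent chains the width grows with distance as $L^{3/5}$ and the amplitude decays as $L^{-6/5}$. Correlated chains give every broadening exponent $\alpha$ between $3/5$ and $1$, with decay exponent $2\alpha$. The prefactors and the limiting profile, which replaces the Airy function of ordered packings, are obtained explicitly.

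## I. Introduction

A short pulse sent through a confined granular packing arrives as a reproducible front, followed by a tail that changes from sample to sample [1,2]. Somfai, Roux, Snoeijer, van Hecke and van Saarloos [1] described the front by two exponents: after a distance $L$ its width is of order $L^{\alpha}$ and its amplitude of order $L^{-\gamma}$. For an ordered chain or triangular lattice they derived an Airy profile with $\alpha=1/3$ and $\gamma=2/3$. Their simulations of disordered two-dimensional packings gave $\alpha\approx1$ and $\gamma\approx1.5$, for which they had no theory. They also concluded that force chains have little influence on the front.

Two questions follow. Can the front be calculated in a disordered two-dimensional packing, with shear and grain rotation included? And do force chains remain irrelevant when they are long?

We answer both for a packing whose force chains run straight from source to detector. The chains affect the speed only through their mean stiffness, and no separate arrival along the strongest chains appears on the scale of the front. They do determine the exponents and the profile. To our knowledge these are the first exact front exponents for a two-dimensional granular packing with a random force network.

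Section II reviews earlier work and Sec. III defines the model. The results are stated in Sec. IV and derived in Sec. V, with the technical steps in three appendices. Section VI discusses their scope.

## II. Pulse broadening in disordered media: earlier results

Jia, Caroli and Velický [2] separated the coherent front from the scattered tail in glass bead packings. Owens and Daniels [3] later found that the sound amplitude is larger in grains belonging to force chains. Langlois and Jia [4] measured a width growing roughly as $L^{1/2}$ and interpreted it with a one-dimensional model of random layers.

That interpretation rests on the theory of O'Doherty and Anstey [5], which has been made rigorous [6]. A pulse crossing layers with short-range disorder becomes Gaussian, with $\alpha=1/2$. Extensions to long-range correlations are given in [7]. In all these works the wave travels *across* the layers.

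Propagation *along* random layers produces transverse localization [8]. Closest to our geometry, Freilikher and Tarasov [9] computed the mean intensity of a narrow-band scalar pulse from a point source. Their expansion requires the transverse wavelength to be much shorter than the scattering length. For the modes that form a plane front, these two lengths are comparable.

Such modes lie at the band edge of a one-dimensional random Schrödinger operator, and we use two known ideas from that subject. One is band-edge scaling, which appears in Halperin's white-noise line shape [10], in the weak-disorder Anderson model [11], and in the exchange narrowing of exciton lines [12]. The other is the averaging of a path integral over a Gaussian potential [13].

Our contribution is the reduction of the full elastic problem to this operator, and the wavefront law that follows. The main obstacle is that the longitudinal wave is always resonant with obliquely travelling shear waves.

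## III. Model

We take balls of unit diameter, unit mass and moment of inertia $J>0$. They occupy the sites $(j,y)$, with $j=1,\dots,M$ periodic and $y=\frac12,\frac32,\dots,L-\frac12$. Smooth rigid walls lie at $y=0$ and $y=L$.

Column $j$ carries a compressive force $f_j$, all rows carry one common force, and the static tangential forces vanish. Every such assignment is in exact mechanical equilibrium. Unequal $f_j$ arise, for example, if the ball diameters differ between columns by amounts of the order of the Hertz overlap.

As in [1], each contact is replaced by springs with its differential stiffnesses, and corrections of relative order overlap/diameter are dropped. The normal stiffness is $s_j\propto f_j^{1/3}$ in column $j$ and $h>0$ in the rows. Tangential stiffnesses are $\eta$ times the normal ones, with $0<\eta\le1$. By Hertz's law a contact with a rigid wall has stiffness $2s_j$.

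Let $u$ and $v$ be the horizontal and vertical displacements and $\theta$ the rotation. Twice the elastic energy is

$$
\begin{aligned}
&\sum s_j\Big[(v_{j,y+1}-v_{j,y})^2+\eta\big(u_{j,y+1}-u_{j,y}+\tfrac12(\theta_{j,y}+\theta_{j,y+1})\big)^2\Big]\\
&+\sum h\Big[(u_{j+1,y}-u_{j,y})^2+\eta\big(v_{j+1,y}-v_{j,y}-\tfrac12(\theta_{j,y}+\theta_{j+1,y})\big)^2\Big]\\
&+\sum_j2s_j\big(v_{j,1/2}^2+v_{j,L-1/2}^2\big).
\end{aligned}\tag{1}
$$

The $s_j$ are taken from a stationary sequence with mean $\bar s$ and values in a compact subset of $(0,\infty)$. We treat two cases.

**(i) Independent chains.** The $s_j$ are independent, with variance $\sigma^2>0$. We set $H=1/2$.

**(ii) Correlated chains.** Here $s_j=\Phi(g_j)$, where $\Phi$ is Lipschitz and $g$ is a stationary standard Gaussian sequence. We assume $\mathbb E g_0g_n\sim r_0n^{2H-2}$ with $r_0>0$ and $\frac12<H<1$, and $\mathbb E g_0s_0\ne0$. We set $\sigma^2=r_0(\mathbb Eg_0s_0)^2/[H(2H-1)]$.

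In both cases the variance of $s_1+\dots+s_n$ is asymptotic to $\sigma^2n^{2H}$.

The excitation is that of [1], a delta-function displacement of the bottom wall. Thus $\dot v_{j,1/2}(0)=2s_j$, and all other initial data vanish. The signal is the extra force per column on the top wall,

$$F(t)=\frac1M\sum_j2s_jv_{j,L-1/2}(t).$$

To separate the front from oscillations at the grain frequency, we record it with finite time resolution:

$$F_\varphi(t)=\int F(t-\tau x)\,\varphi(x)\,dx .$$

Here $\tau$ is the duration of the front, given below, and $\varphi$ is any real smooth function of unit integral supported in $[-1,1]$. The support of $\varphi$ may be arbitrarily narrow. We write $\hat\varphi(\Omega)=\int e^{-i\Omega x}\varphi(x)\,dx$.

## IV. Results

### A. Statics

A uniform vertical strain compresses every column affinely and loads no tangential spring. The longitudinal modulus is therefore $\bar s$, and macroscopic elasticity predicts the speed $c=\sqrt{\bar s}$.

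We also need the compliances and the dimensionless constant

$$d_j=\frac1\eta\Big(\frac1h+\frac1{s_j}\Big),\qquad \frac1\kappa=\mathbb Ed_0-\frac1{\bar s},\qquad \chi=\frac{\bar s}{\kappa}.\tag{2}$$

Jensen's inequality and $\eta\le1$ give $\kappa>0$. The constant $\kappa$ will be the stiffness that resists bending of the wavefront.

### B. Wave propagation: qualitative observations

The following heuristic argument motivates the scales. It is not used in the proofs.

Consider a wave of wavenumber $k$ along the chains. The mean stiffness of $1/q$ neighbouring columns fluctuates by about $q^{1-H}$, which shifts $\omega^2$ by $k^2q^{1-H}$. Confining the wave to these columns costs $\kappa q^2$. The two effects balance at $q\sim k^{2/(1+H)}$.

The frequency is then spread over a range $q^2/k\sim k^{(3-H)/(1+H)}$. Only wavenumbers $k\lesssim L^{-(1+H)/(3-H)}$ stay in phase over a distance $L$.

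### C. The coherent wavefront

Let $b$ be a standard Brownian motion, and define

$$
\Lambda=\begin{cases}\displaystyle\int_{\mathbb R}\ell(x)^2\,dx,&H=\frac12,\\[2mm]
\displaystyle H(2H-1)\int_0^1\!\!\int_0^1|b(t)-b(t')|^{2H-2}\,dt\,dt',&H>\frac12,\end{cases}
$$

where $\ell$ is the local time of $b$ up to time 1. Define the real function $G$ by

$$\hat G(\Omega)=\mathbb E\exp\big[(i\Omega)^{3-H}\Lambda\big],\tag{3}$$

with the principal branch of the power. Finally, put

$$\alpha=\frac{1+H}{3-H},\qquad c\tau=\Big(\frac{\sigma^2\chi^{1-H}}{8\bar s^2}\Big)^{1/(3-H)}L^\alpha .\tag{4}$$

**Theorem.** *Let $L\to\infty$ with $M/L^{2/(3-H)}\to\infty$. Then*

$$\mathbb E\sup_{\tau\le t\le 2L/c}\Big|\tau^2F_\varphi(t)-2c\,(G'*\varphi)\Big(\frac{t-L/c}{\tau}\Big)\Big|\longrightarrow0.\tag{5}$$

The condition on $M$ is met by samples of any fixed aspect ratio. Since the absolute value is inside the expectation, (5) describes a single typical packing. It says that the front is

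$$F(t)\simeq\frac{2c}{\tau^2}\,G'\Big(\frac{t-L/c}{\tau}\Big)$$

at any resolution that is a fixed fraction of its width, however small. Hence $\gamma=2\alpha$. Table I compares the exponents with earlier results.

**Table I.** Decay and broadening exponents for a delta-function wall displacement.

| System | $\gamma$ | $\alpha$ |
|---|---|---|
| Ordered chain or triangular lattice [1] | $2/3$ | $1/3$ |
| Across short-range random layers [5,6] | $1$ | $1/2$ |
| Amorphous 2D packing, simulated [1] | $\approx1.5$ | $\approx1$ |
| Independent force chains (this work) | $6/5$ | $3/5$ |
| Correlated force chains (this work) | $2\frac{1+H}{3-H}$ | $\frac{1+H}{3-H}$ |

The profile $G$ depends only on $H$. Appendix B shows that it is smooth, has unit area, and satisfies

$$G(x)=\frac{\mathbb E\Lambda}{\Gamma(H-3)}\,x^{H-4}+O(x^{-4}),\qquad x\to+\infty.\tag{6}$$

The ringing that follows an Airy front is thus replaced by an algebraic tail.

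The family links the two behaviours reported in [1]. As $H\to1$, the broadening exponent tends to one. At the formal value $H=0$, which lies outside the theorem, Eqs. (3) and (4) with constant $\Lambda$ give the Airy profile and $\alpha=1/3$.

### D. Speed of sound and pressure dependence

The supremum in (5) includes times well before $L/c$. Although the stiffest chains taken alone would carry sound faster than $c$, the filtered signal contains no earlier arrival comparable to the front.

Suppose that the arrival time is defined by a threshold, such as 10% of the peak, which the limiting profile first reaches at a point $x_0$ with nonzero slope. By (5) this time is $L/c+x_0\tau+o(\tau)$ in probability. The time-of-flight velocity therefore converges to $c$, with relative correction $-x_0c\tau/L$ to leading order. For independent chains this decays as $L^{-2/5}$, compared with $L^{-2/3}$ in an ordered packing.

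If all static forces are proportional to the pressure $p$, then $c\propto p^{1/6}$. The ratios $\sigma/\bar s$ and $\chi$ do not change, so the spatial width $c\tau$ is independent of pressure.

## V. Analytic derivation

Throughout, $C$ denotes constants that do not depend on $L$, $M$ or $k$.

### A. Eigenmodes

The energy (1) separates exactly in the basis

$$(u,v,\theta)_{j,y}=(u_j\cos ky,\ v_j\sin ky,\ \theta_j\sin ky),\qquad k=n\pi/L .$$

Put $\hat k=2\sin(k/2)$ and $\xi=\cos(k/2)$. In the norm $\sum_j(|u_j|^2+|v_j|^2+J|\theta_j|^2)$, the dynamical matrix $D_k\ge0$ of sector $k$ has the quadratic form

$$
\begin{aligned}
Q_k=\sum_j\Big[&s_j\hat k^2|v_j|^2+\eta s_j|\xi\theta_j-\hat ku_j|^2+h|u_{j+1}-u_j|^2\\
&+\eta h\big|v_{j+1}-v_j-\tfrac12(\theta_j+\theta_{j+1})\big|^2\Big].
\end{aligned}
$$

Let $e$ be the plane wave $v_j=1$, $u_j=\theta_j=0$. Let $\mu_k(d\omega)$ be the spectral probability measure of $\sqrt{D_k}$ in the vector $e/\sqrt M$.

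The vector $D_ke$ has $v_j=\hat k^2s_j$ and no other components, so source and detector are both proportional to it. We expand the initial velocity using

$$\delta_{y,1/2}=\frac2L{\sum_{n=1}^L}'\sin\frac k2\,\sin ky,$$

where the prime halves the term $n=L$. Since $\sin k(L-\frac12)=(-1)^{n+1}\sin(k/2)$, we obtain the exact formula

$$F(t)=\frac2L{\sum_{n=1}^L}'\frac{(-1)^{n+1}}{\hat k^2}\int\omega^3\sin\omega t\;\mu_k(d\omega).\tag{7}$$

Also,

$$\int\omega^2\mu_k(d\omega)=\frac{\hat k^2}{M}\sum_js_j\le C\hat k^2.\tag{8}$$

### B. Line shape of a plane wave

Put $q=\hat k^{2/(1+H)}$. Let $\nu_k$ be the distribution of

$$\lambda=(\omega^2-\bar s\hat k^2)/q^2$$

under $\mu_k$.

**Proposition.** *If $k\to0$ and $Mq\to\infty$, then $\nu_k$ converges weakly, in probability, to a deterministic probability measure $\nu$. For $t\ge0$,*

$$\int e^{it\lambda}\nu(d\lambda)=\mathbb E\exp\big[\beta(-it)^{1+H}\Lambda\big],\qquad \beta=\tfrac12\sigma^2(2\kappa)^{H-1}.\tag{9}$$

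The measure $\nu$ is constructed in Appendix B, and the convergence is proved in Appendix C.

### C. Proof of the theorem

Write $\Omega=ck\tau$, so that successive modes are spaced by $\Delta\Omega=\pi c\tau/L$. Using $(-1)^n=e^{-ikL}$ in (7) gives

$$\tau^2F_\varphi(t)=-\frac{2\tau}{\pi c}{\sum_n}'\frac{\Delta\Omega}{\hat k^2}\,\operatorname{Im}\int\omega^3\hat\varphi(\omega\tau)\,e^{i(\omega t-kL)}\mu_k(d\omega).\tag{10}$$

Fix $R>1$. We first discard the modes outside $1/R\le\Omega\le R$.

- The bound $|\omega^3\hat\varphi(\omega\tau)|\le C\tau^{-3}$ shows that each term is at most $C\Delta\Omega/\Omega^2$. The modes with $\Omega>R$ thus contribute $O(1/R)$.
- The bound $|\omega^3\hat\varphi(\omega\tau)|\le C\omega^2/\tau$ and Eq. (8) show that each term is at most $C\Delta\Omega$. The modes with $\Omega<1/R$ also contribute $O(1/R)$.

For the remaining modes $k\asymp L^{-\alpha}$ and $q\asymp L^{-2/(3-H)}$, so $Mq\to\infty$. The proposition holds along every sequence of such modes, and hence uniformly over them.

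Set $x=(t-L/c)/\tau$ and $r=ct/L\in[0,2]$. For bounded $\lambda$,

$$\omega=c\hat k+\frac{q^2\lambda}{2c\hat k}+O\Big(\frac{q^4}{\hat k^3}\Big).$$

We have $q^2/\hat k=\hat k^{1/\alpha}$, $k^3L\to0$ and $q^4L/\hat k^3\to0$. Therefore, uniformly in $t$,

$$\omega\tau=\Omega+o(1),\qquad \omega t-kL=\Omega x+rt_\Omega\lambda+o(1),\qquad t_\Omega=\frac{k^{1/\alpha}L}{2c^2}.$$

The definition (4) is equivalent to $\beta t_\Omega^{1+H}=\Omega^{3-H}$. Since $(-i)^{1+H}=i^{3-H}$, the characteristic function (9) at $rt_\Omega$ equals $\hat G(r^\alpha\Omega)$.

For these modes the quantity $\tau\hat k^{-2}\omega^3\hat\varphi(\omega\tau)$ is bounded uniformly in $\omega$. Weak convergence gives tightness in $\lambda$ and locally uniform convergence of characteristic functions. So the retained part of (10) equals

$$-\frac{2c}{\pi}\sum_{1/R\le\Omega\le R}\Delta\Omega\;\Omega\,\operatorname{Im}\big[e^{i\Omega x}\hat\varphi(\Omega)\hat G(r^\alpha\Omega)\big],\tag{11}$$

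up to an error whose supremum over $t$ tends to zero in mean.

For $|x|\le x_1$ we have $r\to1$, and (11) converges uniformly to the corresponding integral with $r=1$. For $|x|>x_1$, note that $|x|\Delta\Omega\le\pi$. Summation by parts then bounds (11) by $C_R/x_1$, and the integral obeys the same bound.

Now let $L\to\infty$, then $x_1\to\infty$, then $R\to\infty$. Since

$$-\frac1\pi\int_0^\infty\Omega\operatorname{Im}\big[e^{i\Omega x}\hat\varphi(\Omega)\hat G(\Omega)\big]\,d\Omega=(G'*\varphi)(x),$$

this proves (5). ∎

## VI. Discussion

We have extended the analytic front theory of [1] from ordered lattices to a two-dimensional Hertz–Mindlin packing with a random force network. It holds at any bounded stiffness contrast and includes rotation and conversion to shear waves.

The result refines the conclusion that force chains hardly affect the front. The front does self-average, and it moves at the elastic speed. Nevertheless, any nonzero spread of independent chain loads changes its exponents from $(\gamma,\alpha)=(2/3,1/3)$ to $(6/5,3/5)$. The broadening is also faster than the $L^{1/2}$ produced by short-range disorder along the direction of travel.

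The theorem concerns straight chains that span the sample, linear vibrations, and a signal resolved on the scale of the front. It gives no rate of convergence. It does not derive the values simulated for amorphous packings, which do not satisfy $\gamma=2\alpha$. Whether the exponent $3/5$ survives when the chains wander or branch remains open. A square array of beads with independently loaded columns would test Eqs. (3)–(5) without adjustable parameters.

## Appendix A: Partial sums of the stiffnesses

Put

$$\delta=q/\hat k,\qquad \rho=\sqrt{\bar s/h},\qquad a_j=s_j-\bar s,\qquad \tilde d_j=d_j-\mathbb Ed_j .$$

Then $\delta^2=q^{1-H}\to0$. Because $H\ge1/2$, we also have $\hat k\le\delta^3$ for small $k$.

Regard $a$ and $\tilde d$ as step functions of $X$, taking their $j$th values on $(q(j-1),qj]$. For $|n|\le2$ define

$$B_n(X)=\delta^{-2}\int_0^Xa\,e^{in\rho X'/\delta}\,dX',\qquad \tilde B(X)=\delta^{-2}\int_0^X\tilde d\,dX' .$$

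We write $[f]_\vartheta$ for the Hölder seminorm of exponent $\vartheta$.

**Lemma 1.** *On a fixed interval $[0,K]$, the seminorms $[B_n]_{0.45}$ and $[\tilde B]_{0.45}$ are bounded in probability as $k\to0$. Moreover $(B_0,B_1)$ converges in law to $(B,Z)$, where $B/\sigma$ is a standard fractional Brownian motion of index $H$. In case (i), $Z$ is a complex Brownian motion independent of $B$. In case (ii), $Z=0$.*

*Proof.* For coefficients $|c_j|\le1$ and every $p<\infty$,

$$\Big\|\sum_{j=1}^nc_ja_j\Big\|_{L^p}\le C_pn^H,$$

and the same holds for $\tilde d$. In case (i) this follows from Hoeffding's inequality. In case (ii) it follows from Gaussian concentration: as a function of independent normal variables, the sum has squared Lipschitz constant at most $C\sum_{j,j'\le n}|\mathbb Eg_jg_{j'}|\le Cn^{2H}$.

Thus increments over a length $l\ge q$ have $L^p$ norm at most $C_pl^H$. For $l<q$ the same bound follows from the boundedness of $a$ and $\tilde d$. Kolmogorov's criterion gives the Hölder bounds and tightness.

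In case (i), apply Lindeberg's theorem. The cross-covariances vanish in the limit because $\int_0^Xe^{in\rho X'/\delta}dX'\to0$ for $n=1,2$.

In case (ii), Taqqu's theorem for functions of Hermite rank one [14] states that $n^{-H}\sum_{j\le nX}a_j$ converges in law to $B(X)$. The Hermite expansion gives $\mathbb Ea_0a_n\sim\sigma^2H(2H-1)n^{2H-2}$. Hence the covariance of $\delta^{-2}a$ converges in $L^1([0,K]^2)$, and the Riemann–Lebesgue lemma gives $\mathbb E|B_1(X)|^2\to0$. ∎

## Appendix B: The continuum operator

This appendix uses the classical path-integral average [13]. We include the details needed here.

**Moments of $\Lambda$.** The variable $\Lambda$ is the variance, for a fixed path $b$, of fractional white noise integrated along that path. With a constant $c_H>0$,

$$\Lambda=c_H\int\Big|\int_0^1e^{ipb(t)}dt\Big|^2|p|^{1-2H}\,dp.\tag{B1}$$

We have $\Lambda\le2\int_0^1I_t\,dt$, where all $I_t$ have the same law. For $H>1/2$,

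$$I_t=H(2H-1)\int_t^{t+1}|b(t')-b(t)|^{2H-2}dt',$$

and for $H=1/2$, $I_t$ is the local time spent at $b(t)$ during $[t,t+1]$.

These variables have exponential moments of every order. For the local time this is Lévy's formula. For $H>1/2$ it follows from Khas'minskii's lemma [15], since $2H-2>-1$. By Jensen's inequality, $\Lambda$ has all exponential moments too.

Also $\Lambda\ge C^{-1}(\max b-\min b)^{2H-2}$, by the Cauchy–Schwarz inequality when $H=1/2$ and directly otherwise. So all negative moments are finite.

**Properties of $G$.** Since

$$\operatorname{Re}(i\Omega)^{3-H}=-|\Omega|^{3-H}\sin(\pi H/2),$$

$\hat G$ and its derivatives decay faster than any power at infinity. Near the origin, $\hat G-1-(i\Omega)^{3-H}\mathbb E\Lambda$ is four times continuously differentiable, because $2(3-H)>4$. The inverse Fourier transform of $(i\Omega)^{3-H}$ is $x_+^{H-4}/\Gamma(H-3)$ away from $x=0$. This gives (6), and $G(x)=O(x^{-4})$ as $x\to-\infty$. Thus $G$ is smooth and integrable, with area $\hat G(0)=1$.

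**The operator.** Let $\mathcal L_K=-\kappa\,\partial_X^2+B'$ on $[0,K]$, with Dirichlet conditions. It is defined by the form $\kappa\int|f'|^2-\int B\,(|f|^2)'$. Let $\nu^K$ be its spectral measure in the constant unit vector.

**Lemma 2.** *As $K\to\infty$, $\nu^K$ converges weakly in probability to a probability measure $\nu$ satisfying (9).*

*Proof.* For $t>0$, let $\Xi_K(t)=\int e^{-t\lambda}\nu^K(d\lambda)$. Replace $B$ by its convolution $B^\varepsilon$ with a smooth approximate identity. The form changes by at most $2\|B-B^\varepsilon\|_\infty\|f\|\,\|f'\|$, so the corresponding quantity $\Xi_K^\varepsilon$ converges almost surely to $\Xi_K$.

The Feynman–Kac formula gives

$$\Xi^\varepsilon_K(t)=\frac1K\int_0^KdX\;\mathbb E_b\Big[\exp\Big(-\int_0^t(B^\varepsilon)'\big(X+\sqrt{2\kappa}\,b(t')\big)dt'\Big)\mathbf 1_{\rm stay}\Big],$$

where the indicator requires the path to remain in $(0,K)$.

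For a fixed path the exponent is a centred Gaussian variable. By (B1) and Brownian scaling, its variance is bounded by $2\beta t^{1+H}\Lambda$ and converges to that value, with $\Lambda$ evaluated on the rescaled path. Jensen's inequality then bounds every moment of $\Xi_K^\varepsilon$ uniformly. We may therefore let $\varepsilon\to0$ in the first two moments.

As $K\to\infty$, the indicator matters only for a vanishing fraction of starting points. Hence

$$\mathbb E\,\Xi_K(t)\to\Xi(t):=\mathbb E\exp(\beta t^{1+H}\Lambda).$$

The second moment involves two independent paths, started at $X$ and $X'$, and the covariance of their exponents. This covariance is bounded by $\beta t^{1+H}(\Lambda+\Lambda')$. It is also the Fourier transform at $X-X'$ of an integrable function, so it vanishes as $|X-X'|\to\infty$. Dominated convergence gives $\mathbb E\,\Xi_K(t)^2\to\Xi(t)^2$.

Thus $\Xi_K(t)\to\Xi(t)$ in probability for every $t>0$. Any vague limit of $\nu^K$ along an almost surely convergent subsequence has Laplace transform $\Xi$. It has unit mass because $\Xi(0^+)=1$, and the transform determines it uniquely.

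Both sides of $\int e^{-t\lambda}\nu(d\lambda)=\Xi(t)$ are analytic for $\operatorname{Re}t>0$ and continuous up to the imaginary axis. This gives (9). ∎

## Appendix C: Elimination of shear and rotation

We prove the proposition. Fix $\zeta$ with $\operatorname{Im}\zeta>0$. It suffices to show that

$$m_k:=\int\frac{\nu_k(d\lambda)}{\lambda-\zeta}\ \longrightarrow\ m:=\int\frac{\nu(d\lambda)}{\lambda-\zeta}\quad\text{in mean}.$$

### 1. The resolvent as a recursion

Let $z=\bar s\hat k^2+q^2\zeta$ and $\Psi=(u,v,\theta)=q^2(D_k-z)^{-1}e$. Then $m_k=M^{-1}\sum_jv_j$. Introduce

$$
\begin{gathered}
T_j=\frac{\eta h}{\hat k}\Big[v_{j+1}-v_j-\tfrac12(\theta_j+\theta_{j+1})\Big],\qquad P_j=\frac h{\hat k}(u_{j+1}-u_j),\\
w_j=v_j+\tfrac12\theta_j,\qquad \Theta_j=\theta_j/\hat k,\qquad V_j=\eta s_j(\xi\Theta_j-u_j),
\end{gathered}
$$

and write $Y_j=(w_j,T_j,u_j,P_j)$.

Self-adjointness gives $\|\Psi\|^2\le M/(\operatorname{Im}\zeta)^2$. Also $Q_k(\Psi)=\operatorname{Re}[z\|\Psi\|^2+q^2(\Psi,e)]\le C\hat k^2M$. Together these yield

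$$\sum_j|Y_j|^2\le CM.\tag{C1}$$

The three equations of motion and the definitions read

$$
\begin{aligned}
T_j-T_{j-1}&=\hat k\big[(a_j-\delta^2\zeta)v_j-\delta^2\big],\\
P_j-P_{j-1}&=-\hat k\big[V_j+(\bar s+\delta^2\zeta)u_j\big],\\
\xi V_j&=\tfrac12(T_j+T_{j-1})+zJ\Theta_j,\\
u_j-u_{j-1}&=\hat kP_{j-1}/h,\\
w_j-w_{j-1}&=\hat k\big[T_{j-1}/(\eta h)+\Theta_j\big].
\end{aligned}
$$

We have $\xi=1+O(\hat k^2)$ and $z=O(\hat k^2)$, and $\eta s_j$ is bounded below. For small $k$ these equations therefore give

$$v_j=w_{j-1},\qquad V_j=T_{j-1},\qquad \Theta_j=u_{j-1}+\frac{T_{j-1}}{\eta s_j},\tag{C2}$$

each up to $O(\hat k)(1+|Y_{j-1}|)$.

Choose an origin $j_0$ uniformly on the ring, independently of the disorder. Interpolate $Y$ linearly in $X=q(j-j_0)$, and fix a window $0\le X\le K$. Since $Mq\to\infty$, the window avoids the junction of columns $M$ and $1$ with probability tending to one. Lemma 1 thus applies in the window.

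Substituting (C2) gives

$$
\begin{aligned}
w'&=\delta^{-1}(d\,T+u), & T'&=\delta^{-1}(a-\delta^2\zeta)w-\delta,\\
u'&=\delta^{-1}P/h, & P'&=-\delta^{-1}\big[T+(\bar s+\delta^2\zeta)u\big].
\end{aligned}\tag{C3}
$$

The error in each equation is $O(\hat k^2/q)(1+|Y|)$, and $\hat k^2/q=\hat k/\delta\le\delta^2$.

### 2. Separating the two kinds of wave

Put $E_\pm=e^{\pm i\rho X/\delta}$, and define

$$W=w+\frac P{\bar s},\qquad S=\frac T\delta,\qquad A_\pm=-\frac{E_\mp}{2\bar s}\Big[P\pm\frac i\rho(\bar su+T)\Big].$$

Then $w=W+A_+E_++A_-E_-$. The pair $(W,S)$ describes the longitudinal wave, and $A_\pm$ are the amplitudes of the two resonant shear waves.

With $N=1+|W|+|S|+|A_+|+|A_-|$, the system (C3) becomes

$$
\begin{aligned}
dW&=\kappa^{-1}S\,dX+\delta^2S\,d\tilde B,\\
dS&=W\,dB_0+A_+\,dB_1+A_-\,dB_{-1}-(\zeta w+1)\,dX,\\
dA_\pm&=\mp\frac{i\delta}{2\bar s\rho}\big(W\,dB_{\mp1}+A_\pm\,dB_0+A_\mp\,dB_{\mp2}\big),
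\end{aligned}\tag{C4}
$$

with an error $O(\delta)N\,dX$ in each line.

By (C1) and the uniform choice of origin,

$$\mathbb E\big(|W(X)|^2+|A_+(X)|^2+|A_-(X)|^2\big)\le C\tag{C5}$$

for every $X$, with $C$ independent of $K$.

On the ring $\sum_jP_j=0$, and (C1) and (C2) give $M^{-1}\sum_j|\theta_j|=O(\hat k)$. So averaging $W(X)$ over $j_0$ gives $m_k+O(\hat k)$. Consequently

$$\mathbb E|m_k-m|\le\mathbb E\Big|\frac1K\int_0^KW\,dX-m\Big|+O(\hat k).\tag{C6}$$

### 3. The limit in a fixed window

We use Young's inequality [16]. If $\vartheta+\vartheta'>1$ and $I$ is an interval of length at most one, then

$$\Big|\int_If\,dg\Big|\le C\big(\sup_I|f|+[f]_\vartheta\big)[g]_{\vartheta'}|I|^{\vartheta'} .$$

Suppose that the seminorms in Lemma 1 and the $L^2(0,K)$ norms of $W$ and $A_\pm$ are all at most $\Gamma$. By Lemma 1 and (C5), this has probability arbitrarily close to one for large $\Gamma$. In this step constants may depend on $\Gamma$ and $K$.

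The functions $B_n$ and $\tilde B$ have Lipschitz constant $C\delta^{-2}$. Interpolating this bound, with weight $1/3$, against the Hölder bound gives

$$[\delta B_n]_{0.6}+[\delta\tilde B]_{0.6}\le C\delta^{1/3}.\tag{C7}$$

Let $N_I=\sup_IN$. On an interval $I$ of length at most one, the lines of (C4) give the following estimates in turn.

- Since $\tilde d$ is bounded, the first line gives $[W]_{0.6}\le CN_I$.
- The third line and (C7) give $[A]_{0.6}\le C\delta^{1/3}(N_I+[A]_{0.6})$, where $A=(A_+,A_-)$. For small $\delta$, therefore, $[A]_{0.6}\le C\delta^{1/3}N_I$.
- Since $0.6+0.45>1$, the second line gives $[S]_{0.45}\le CN_I$.

All these seminorms on $[0,K]$ are thus bounded by $C\sup N$.

We claim that $\sup N$ stays bounded as $\delta\to0$. If it did not, we could divide $(W,S,A)$ by $\sup N$ and extract a uniformly convergent subsequence with a nonzero limit. The $L^2$ bound forces $W=A=0$ in that limit. By (C7) and Young's inequality, the term $\delta^2\int S\,d\tilde B$ vanishes in the limit, so $\kappa W'=S$. Then $S=0$ as well, a contradiction.

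It follows that the laws of $(W,S,A,B_0,B_1)$ are tight in the uniform topology. Take a convergent subsequence, jointly with the norms bounded above, and realize the convergence almost surely by Skorokhod's theorem.

The convergence also holds in Hölder norms of slightly smaller exponents, so the Young integrals converge. The amplitudes $A_\pm$ become constant, and $\int A_\pm E_\pm\,dX\to0$. Every limit therefore satisfies

$$\kappa W'=S,\qquad dS=W\,dB+A_+\,dZ+A_-\,d\bar Z-(\zeta W+1)\,dX.\tag{C8}$$

By Fatou's lemma it also satisfies (C5).

### 4. The shear waves drop out of the average

The constants $A_\pm$ may depend on the disorder, both inside and outside the window. We need only their bound (C5).

Let $\psi=(\mathcal L_K-\zeta)^{-1}1$. It is a function of $B$ alone, vanishes at $0$ and $K$, and satisfies $\|\psi\|\le\sqrt K/\operatorname{Im}\zeta$. Its flux $S_\psi=\kappa\psi'$ is continuous and obeys

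$$dS_\psi=\psi\,dB-(\zeta\psi+1)\,dX .$$

Integrating $d(WS_\psi-\psi S)$ and using (C8) gives

$$\int_0^K(W-\psi)\,dX=-\big[WS_\psi\big]_0^K-A_+\int_0^K\psi\,dZ-A_-\int_0^K\psi\,d\bar Z.\tag{C9}$$

Each term on the right is $O(\sqrt K)$ in probability, uniformly over the possible limits.

For the last two terms, $Z$ is either zero or a Brownian motion independent of $\psi$. The integrals therefore have second moment at most $C\,\mathbb E\|\psi\|^2\le CK$, and $A_\pm$ are bounded in probability by (C5).

For the boundary term, the solutions of the equation for $\psi$ on $[0,1]$ form a two-dimensional affine space. Hence

$$|S_\psi(0)|\le C_B\big(1+\|\psi\|_{L^2(0,1)}\big),$$

where $C_B$ is finite and depends only on the increments of $B$ in $[0,1]$. The same estimate holds at $K$, with a constant of the same law. The values $W(0)$ and $W(K)$ are bounded in probability by (C5).

By Lemma 2,

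$$\frac1K\int_0^K\psi\,dX=\int\frac{\nu^K(d\lambda)}{\lambda-\zeta}\longrightarrow m$$

in probability. Dividing (C9) by $K$ shows that $K^{-1}\int_0^KW\,dX\to m$ in probability as $K\to\infty$, whichever limit is chosen for each $K$.

The bound (C5) gives uniform integrability, both as $k\to0$ at fixed $K$ and as $K\to\infty$. Taking these limits in that order in (C6) proves $\mathbb E|m_k-m|\to0$. ∎
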